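# A frame-free proof of the Mason–Taghavi-Chabert theorem on conformal Killing–Yano 2-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mason and Taghavi-Chabert proved that a conformal Killing–Yano 2-form with distinct eigenvalues in dimension $2m$ determines $2^m$ integrable maximal isotropic distributions, provided its exterior derivative vanishes on them. We derive this from the product rule applied to the identity $Y=PY$, where $P$ projects onto the distribution. The proof uses no eigenframe and computes no connection coefficient. The same argument gives a necessary and sufficient condition in every dimension and signature, with repeated eigenvalues and Jordan blocks allowed.

## 1. The theorem

Let $(M,g)$ be a smooth pseudo-Riemannian manifold with Levi-Civita connection $\nabla$. Extend all tensors complex-linearly to $T=TM\otimes\mathbb C$. A subbundle $D\subset T$ is

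- *isotropic* if $g$ vanishes on it;
- *integrable* if its sections are closed under the Lie bracket;
- *autoparallel* if $\nabla_XY$ is a section of $D$ whenever $X$ and $Y$ are.

An autoparallel subbundle is integrable, since $[X,Y]=\nabla_XY-\nabla_YX$.

Write a 2-form as $\phi(Y,Z)=g(FY,Z)$, with $F$ skew-adjoint. It is a *conformal Killing–Yano (CKY) form* if, for some 1-form $\kappa$,

$$
g\big((\nabla_XF)Y,Z\big)=\tfrac13\,d\phi(X,Y,Z)+g(X,Y)\,\kappa(Z)-g(X,Z)\,\kappa(Y). \tag{1}
$$

Suppose that $\dim M=2m$ and that $F$ is invertible with distinct eigenvalues. We work locally, so the eigenvalues are smooth functions. As $F$ is skew-adjoint, they form $m$ pairs $\pm\lambda$. For each of the $2^m$ sets $S$ containing one eigenvalue from each pair, put

$$
D_S=\bigoplus_{\lambda\in S}\ker(F-\lambda).
$$

**Theorem 1** (Mason–Taghavi-Chabert [1, Theorem 3.1]). *Let $\phi$ be a non-degenerate real CKY form with distinct eigenvalues on a $2m$-dimensional pseudo-Riemannian manifold. Assume that*

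$$
d\phi(X,Y,Z)=0\quad\text{for every } S \text{ and all } X,Y,Z\in D_S. \tag{H}
$$

*Then:*

1. *The $2^m$ distributions $D_S$ are maximal isotropic and autoparallel, hence integrable.*
2. *In Euclidean signature they define $2^m$ distinct Hermitian complex structures.*
3. *In Lorentzian signature the intersections $D_S\cap\overline{D_S}$ define exactly two null geodesic congruences, each arising from $2^{m-1}$ of the distributions.*

Condition (H) is the list of vanishing components of $d\phi$ used in the proof in [1]. It holds automatically if $\phi$ is closed or if $\dim M=4$. The condition displayed in the statement in [1] implies (H), as we check in Section 4.

## 2. Earlier proofs and what is new

The arguments I know for Theorem 1, or for its closed case, determine components of the connection in a frame adapted to $\phi$.

- **Mason and Taghavi-Chabert [1]** put $g$ and $\phi$ in normal form in a null eigenframe. They expand (1) by index type, solve for connection coefficients, and deduce the Frobenius condition. Their proof can be shortened to rest on the single family of equations $(\lambda_\mu+\lambda_\nu)\Gamma_{\kappa\mu\nu}=\tau_{\kappa\mu\nu}$, their (3.4c), where $\tau$ represents $d\phi$.
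- **Krtouš, Frolov and Kubizňák [2, (13)–(14)]** treat closed $\phi$. They differentiate the eigenvector equations in a null Darboux frame and project onto that frame to find Ricci coefficients. Their aim is a uniqueness theorem, but the calculation also gives integrability in the closed case. It is the shortest earlier route I know.
- **Houri, Oota and Yasui [3, Appendix A]** also treat closed $\phi$, and allow constant multiplicities. They differentiate a resolvent to compute the derivatives of the spectral projectors of $-F^2$, and from these obtain the spin connection.

Taghavi-Chabert [4, §4.2.2] states the result for generic forms in both even and odd dimensions, and describes the foliations in twistor space in the conformally flat case.

The proof below removes the step these arguments share: deriving equations for the derivatives of eigenvectors or projectors, and solving them. It writes $\nabla_XY$ directly as a sum of two terms that lie in $D_S$. We never need the value of either term. It suffices that endomorphisms preserving a subspace are closed under sums and products. The distinctness of the eigenvalues enters the integrability argument only through polynomial interpolation.

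Differentiating spectral projectors is a classical technique in perturbation theory [5, Chapter II], and [3] applies it to CKY forms. What is new here is its use to prove Theorem 1 without calculating the derivative. Because the argument needs no eigenframe, it also proves Theorem 2 below, where an eigenframe need not exist.

No result of [1]–[5] is used. The only external theorem is that of Newlander and Nirenberg [6]: a smooth almost complex structure whose $i$-eigenbundle is closed under brackets comes from a complex atlas. It is needed only to read "complex structure" in part 2 in the sense of an atlas.

## 3. Proof of Theorem 1

### Part 1: integrability

Fix $S$ and write $D=D_S$. If $Fu=\lambda u$ and $Fv=\mu v$, then

$$(\lambda+\mu)\,g(u,v)=g(Fu,v)+g(u,Fv)=0.$$

So $D$ is isotropic. It has rank $m$, and therefore $D=D^\perp$.

Take the Lagrange polynomial equal to $1$ on $S$ and $0$ on $-S$. Evaluating it at $F$ gives a projector $P=\sum_k c_kF^k$ onto $D$, with smooth coefficients $c_k$. In particular, $D$ is smooth.

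Let $X$ be a section of $D$. For $Y,Z\in D$, every term on the right of (1) vanishes. Since $D^\perp=D$, this says that $\nabla_XF$ preserves $D$. So does $F$. By the product rule, $\nabla_XP$ is a sum of products of functions, $F$ and $\nabla_XF$, so it too preserves $D$. Hence, for every section $Y$ of $D$,

$$
\boxed{\;\nabla_XY=\nabla_X(PY)=(\nabla_XP)\,Y+P\,(\nabla_XY)\ \in\ D.\;} \tag{2}
$$

This proves part 1. Parts 2 and 3 interpret it in the two signatures.

### Part 2: Euclidean signature

There are no non-zero real null vectors, so $D_S\cap\overline{D_S}=0$ and $T=D_S\oplus\overline{D_S}$. Define $J_S$ to be $i$ on $D_S$ and $-i$ on $\overline{D_S}$. It is real and squares to $-1$. It is orthogonal because both summands are isotropic, and it is integrable by part 1. Different sets $S$ give different $i$-eigenbundles, so the $2^m$ structures are distinct.

### Part 3: Lorentzian signature

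The space $D_S\cap\overline{D_S}$ is the complexification of a real isotropic subspace, so its dimension is at most one. If it were zero, we could define an orthogonal $J_S$ as above. For timelike $u$, the vectors $u$ and $J_Su$ would then be orthogonal and both timelike, which is impossible. So the intersection is a line.

Since $F$ is real, this intersection is the sum of the eigenlines with eigenvalues in $S\cap\overline S$. Thus $S\cap\overline S$ has exactly one element, which must be real. Every real element of $S$ lies in $S\cap\overline S$, so $F$ has exactly one pair $\pm a$ of real eigenvalues. It follows that $D_S\cap\overline{D_S}$ equals $\ker(F-a)$ for the $2^{m-1}$ sets containing $a$, and equals $\ker(F+a)$ for the other $2^{m-1}$.

Finally, let $k$ be a real vector field spanning $D_S\cap\overline{D_S}$. By (2), $\nabla_kk$ lies in $D_S$. Being real, it also lies in $\overline{D_S}$. It is therefore a multiple of $k$, so the integral curves of $k$ are null geodesics up to parametrisation. ∎

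## 4. The hypothesis as displayed in [1]

Equation (3.1) in the arXiv version of [1] requires

$$V^\flat\wedge\iota_V d\phi=0\quad\text{for every eigenvector } V \text{ of } F,$$

where $V^\flat=g(V,\cdot)$. Let $Y,Z$ be orthogonal to $V$, and choose $W$ with $g(V,W)=1$. Evaluating on $(W,Y,Z)$ gives $d\phi(V,Y,Z)=0$. Since $D_S$ is isotropic and spanned by eigenvectors, (H) follows.

Read literally, the displayed condition even forces $d\phi=0$, because among any three distinct eigenlines one is orthogonal to the other two. The proof in [1], and the remark there that the condition is automatic in dimension four, show that the weaker condition (H) is intended. Theorem 1 covers both readings.

## 5. The same proof without genericity

This section is not needed for Theorem 1. The next result includes the odd-dimensional extension in [1, §3.2] and shows that (H) is necessary. The endomorphism $F$ need not be diagonalisable, and its eigenvalues need not be smooth or have constant multiplicity.

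**Theorem 2.** *Let $\phi$ be a real or complex CKY form in dimension $2m$ or $2m+1$, in any signature. Let $D\subset T$ be a smooth, isotropic, $F$-invariant subbundle of rank $m$. Suppose that at every point $\lambda+\mu\neq0$ for all eigenvalues $\lambda,\mu$ of $F|_D$, including $\lambda=\mu$. Then the following are equivalent:*

- **(a)** *$d\phi$ vanishes on $D^\perp$;*
- **(b)** *$D$ and $D^\perp$ are integrable.*

*When they hold, $D$ is autoparallel.*

In even dimensions $D^\perp=D$. The theorem then says that $D$ is integrable exactly when $d\phi|_D=0$.

**Proof.** We first construct the projector, using Bézout's identity in place of interpolation.

The skew-adjoint map $F$ preserves $D^\perp$. On $T/D^\perp\cong D^*$ it acts as minus the transpose of $F|_D$. On $D^\perp/D$, which is non-degenerate of rank at most one, it acts as zero. By the eigenvalue hypothesis, the characteristic polynomials $p$ of $F$ on $D$ and $q$ of $F$ on $T/D$ are therefore coprime at each point.

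There are unique polynomials $r,s$ with

$$rp+sq=1,\qquad \deg r<\deg q,\quad \deg s<\deg p.$$

Their coefficients solve an invertible linear system with smooth entries, so they are smooth. Put $P=s(F)q(F)=1-r(F)p(F)$. By Cayley–Hamilton, $P$ maps $T$ into $D$ and is the identity on $D$. Writing $P=\sum_kc_kF^k$, we have

$$
\nabla_XP=\sum_k (Xc_k)\,F^k+\sum_k c_k\sum_{i+j=k-1}F^i(\nabla_XF)F^j. \tag{3}
$$

*(a) implies (b).* For $X,Y\in D$ and $Z\in D^\perp$, the right side of (1) vanishes. So $\nabla_XF$ preserves $D$, and (3) and (2) show that $D$ is autoparallel. In even dimensions this proves (b).

In odd dimensions, let $X$ be a section of $D^\perp$ and let $Y,Z$ be sections of $D$. The right side of (1) again vanishes, so $\nabla_XF$ maps $D$ into $D^\perp$. By (3), so does $\nabla_XP$, and the identity in (2) gives $\nabla_XY\in D^\perp$. Also $\nabla_YX\in D^\perp$, because

$$g(\nabla_YX,Z)=-g(X,\nabla_YZ)=0.$$

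Thus $[X,Y]\in D^\perp$. Since $D$ has corank one in $D^\perp$, this proves that $D^\perp$ is integrable.

*(b) implies (a).* Since $FD\subset D$, we have $\phi(D,D^\perp)=0$. For sections $X,Y$ of $D$ and $Z$ of $D^\perp$, every term in

$$
d\phi(X,Y,Z)=\sum_{\text{cyclic}}\Big(X\big(\phi(Y,Z)\big)-\phi([X,Y],Z)\Big)
$$

therefore vanishes. As $D$ has corank at most one in $D^\perp$, this is (a). ∎

In Euclidean signature, Theorem 2 gives a global statement that remains valid where eigenvalues collide. In dimension four it reduces to the known link between twistor 2-forms and Hermitian structures [7].

**Corollary 3.** *Let $\phi$ be a nowhere degenerate real CKY form on a Riemannian manifold. The orthogonal almost complex structure $J=F(-F^2)^{-1/2}$ is integrable if and only if $(d\phi)^{3,0}=0$. In particular, it is integrable if $\phi$ is closed.*

**Proof.** The operator $A=(-F^2)^{1/2}$ is smooth and positive definite, and commutes with $J$. On the $i$-eigenbundle $D$ of $J$ we have $F=iA$. All eigenvalues of $F|_D$ therefore lie in $i\mathbb R_{>0}$, and Theorem 2 applies. ∎

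**Remark (Hamiltonian 2-forms).** Section 3 uses (1) and (H) only to show that $(\nabla_X\phi)(Y,Z)=0$ for $X,Y,Z\in D_S$. It therefore also proves the companion theorem of [1] for a non-degenerate Hamiltonian 2-form $\psi$ with distinct eigenvalues on a Kähler manifold $(M,g,I)$.

Such a form has type $(1,1)$ and satisfies

$$\nabla_X\psi=\alpha\wedge X^\flat+\beta\wedge(IX)^\flat$$

for certain 1-forms $\alpha,\beta$. The complex structure $I$ commutes with the endomorphism of $\psi$, so it preserves $D_S$. For $X\in D_S$, both $X^\flat$ and $(IX)^\flat$ vanish on $D_S$. Hence so does $\nabla_X\psi$, and (2) follows as before.

## References

Theorem and equation numbers refer to the arXiv versions.

1. L. Mason and A. Taghavi-Chabert, *Killing–Yano tensors and multi-Hermitian structures*, J. Geom. Phys. **60** (2010), 907–923. arXiv:0805.3756.
2. P. Krtouš, V. P. Frolov and D. Kubizňák, *Hidden symmetries of higher dimensional black holes and uniqueness of the Kerr-NUT-(A)dS spacetime*, Phys. Rev. D **78** (2008), 064022. arXiv:0804.4705.
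3. T. Houri, T. Oota and Y. Yasui, *Closed conformal Killing–Yano tensor and uniqueness of generalized Kerr-NUT-de Sitter spacetime*, Class. Quantum Grav. **26** (2009), 045015. arXiv:0805.3877.
4. A. Taghavi-Chabert, *Twistor geometry of null foliations in complex Euclidean space*, SIGMA **13** (2017), 005. arXiv:1505.06938.
5. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
6. A. Newlander and L. Nirenberg, *Complex analytic coordinates in almost complex manifolds*, Ann. of Math. **65** (1957), 391–404.
7. M. Pontecorvo, *On twistor spaces of anti-self-dual Hermitian surfaces*, Trans. Amer. Math. Soc. **331** (1992), 653–661.
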